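\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\rprod}{\sideset{}{'}\prod}

\begin{document}

\title{Local spectral synthesis and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local spectral synthesis is shown to hold on a discrete Abelian group of torsion-free rank $\aleph_1$ if and only if the continuum hypothesis fails. Consequently Laczkovich's cardinal $\kappa$, the least rank at which local spectral synthesis fails, is at least $\min(\aleph_2,2^{\aleph_0})$, and the assertion $\kappa=\aleph_1$ is independent of ZFC. The proof is obtained from a form of Krull's intersection theorem for polynomial rings in $\aleph_1$ variables.
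\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete Abelian group with torsion-free rank $r_0(G)$. A \emph{variety} on $G$ is a translation-invariant subspace of $\bC^G$ which is closed under pointwise convergence. Lefranc \cite{lef} proved that every variety on $\bZ^d$ is the closed span of the products $pm$ that it contains, where $p$ is a polynomial and $m$ is an exponential. This property, \emph{spectral synthesis}, fails for groups of infinite rank (L.~Sz\'ekelyhidi \cite{sze}) and holds for all groups of finite rank (Laczkovich and L.~Sz\'ekelyhidi \cite{lac-lsze}). The weaker property of \emph{spectral analysis}, that every nonzero variety contains an exponential, holds exactly when $r_0(G)<2^{\aleph_0}$ (Laczkovich and G.~Sz\'ekelyhidi \cite{lac-gsze}).

Laczkovich \cite{lac-local} found a substitute for Lefranc's theorem in infinite rank by allowing $p$ to be a \emph{local polynomial}, that is, a polynomial on each finitely generated subgroup. He proved that there is a cardinal $\kappa$, with
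\[
\aleph_1\le\kappa\le 2^{\aleph_0},
\]
such that the resulting property of \emph{local spectral synthesis} holds on $G$ if and only if $r_0(G)<\kappa$. The value of $\kappa$ was left undetermined. The lower bound comes from a theorem on polynomial rings in countably many variables \cite{lac-ideals}, and to our knowledge it was not known whether any group of uncountable rank can have local spectral synthesis.

We settle the question of whether $\kappa=\aleph_1$. This equality is equivalent to the continuum hypothesis. More precisely, we show in ZFC that $\kappa\ge\min(\aleph_2,2^{\aleph_0})$. This determines $\kappa$ whenever $2^{\aleph_0}\le\aleph_2$. We do not determine its exact value when the continuum is larger.

As in Lefranc's argument, we pass from a variety to its annihilating ideal and then to formal power series. What is needed is a linear functional which kills the ideal, does not kill a given element, and is adically continuous in each finite set of variables. For countably many variables it can be built step by step. For $\aleph_1$ variables a functional that is already defined on a countably generated subalgebra must be extended, and this may be impossible if a finitely generated algebra meets that subalgebra in too large a set. Our main task is to show that this does not happen for a closed unbounded family of subalgebras. The difficulty is that the new generators satisfy relations with new transcendental coefficients. We handle these in Section \ref{s:tame}, which is pure commutative algebra, by taking many independent copies of a relation and eliminating with determinants.

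\section{Preliminaries}

An \emph{exponential} on $G$ is a homomorphism $G\to\bC\setminus\{0\}$. A \emph{polynomial} is a member of the algebra generated by the constants and the additive functions. On a finitely generated group, a function is a polynomial if and only if, for some $n$, it is annihilated by every product of $n$ differences $\Delta_h$.

The group algebra $\bC G$ is the continuous dual of $\bC^G$, and the annihilator $V^\perp$ of a variety $V$ is an ideal, with $V=V^{\perp\perp}$. A subset of $V$ has dense span if and only if each $f\in\bC G\setminus V^\perp$ is nonzero on one of its members.

\subsection{Power series}\label{ss:series}
For a field $E$ and a set $\bs$ of variables we write
\[
\ol{E[\bs]}=\bigcup_F E[[F]],
\]
where $F$ runs over the finite subsets of $\bs$. With its adic topology $E[[F]]$ is \emph{linearly compact}, meaning that it is the dual of a discrete vector space, and its ideals are closed.

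The following facts are immediate by duality. A continuous linear map between linearly compact spaces has closed image and is open onto its image. In particular the sum of two closed subspaces is closed, and a functional on the sum is continuous if it is continuous on each summand. A continuous functional on a closed subspace has a continuous extension.

For a field extension $E'/E$ the completed extension of scalars $E'\widehat\otimes-$ is exact, and so it preserves finite sums and intersections of closed subspaces. If $(\lambda_\nu)$ is a basis for $E'/E$ then each $d\in E'[[F]]$ is uniquely a convergent sum $\sum\lambda_\nu d_\nu$ with $d_\nu\in E[[F]]$. For a closed subspace $D$ we have $d\in E'\widehat\otimes D$ if and only if every $d_\nu$ lies in $D$.

We use the standard properties of completions of Noetherian rings \cite{mat} without comment.

\subsection{Direct systems}
Let $(A_i)$ be a direct system of Abelian groups over a directed set. A subset of $\varinjlim A_i$ is \emph{bounded} if it lies in the image of a single $A_i$. The system is \emph{stable} if for each $i$ there is $i'\ge i$ such that every element of $A_i$ which vanishes in the limit vanishes in $A_{i'}$. This is a Mittag-Leffler type condition, in the spirit of \cite{ray-gru}.

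\begin{lem}\label{l:stable}
(i) A system of finitely generated modules over a direct system of Noetherian rings is stable. Subsystems of a stable system, and products of copies of it, are stable.

(ii) Let $0\to A_i\to B_i\to C_i$ be an exact sequence of direct systems, with $(C_i)$ stable. Then a subset of $\varinjlim A_i$ which is bounded in $\varinjlim B_i$ is bounded. If $(A_i)$ is also stable then so is $(B_i)$.
\end{lem}

\begin{proof}
In the Noetherian case the elements which vanish in the limit form a finitely generated submodule. The rest of (i) is clear. For (ii), let $b\in B_i$ represent an element of $\varinjlim A_i$. Its image in $C_i$ vanishes in the limit, and so it vanishes at a stage $i'$ which depends only on $i$. Thus $b$ is mapped into $A_{i'}$. Both assertions follow, since $\varinjlim A_i\to\varinjlim B_i$ is injective.
\end{proof}

\section{The main results}

\begin{thm}\label{t:main}
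The following statements are equivalent for an Abelian group $G$ with $r_0(G)\le\aleph_1$.

(i) Local spectral synthesis holds on $G$.

(ii) Spectral analysis holds on $G$.

(iii) $r_0(G)<2^{\aleph_0}$.
\end{thm}

\begin{cor}\label{c:kappa}
We have $\kappa\ge\min(\aleph_2,2^{\aleph_0})$. In particular $\kappa=\aleph_1$ if and only if the continuum hypothesis holds, and $\kappa=2^{\aleph_0}$ whenever $2^{\aleph_0}\le\aleph_2$.
\end{cor}

By \cite[Theorem 18]{lac-vector} the same range of ranks is then available for varieties of $\bC^r$-valued functions.

Let $P=\bC[x_\alpha:\alpha<\omega_1]$. A linear functional on $P$ has \emph{locally finite order} if, for each finite set $F$ of variables, it vanishes on all but finitely many of the monomials in $F$. The next theorem does not depend on the size of the continuum.

\begin{thm}\label{t:krull}
Let $J$ be an ideal in $P$ and let $f\in P$ be such that $gf\notin J$ whenever $g(0)\ne0$. Then there is a linear functional $\Lambda$ of locally finite order with $\Lambda(J)=\{0\}$ and $\Lambda(f)\neq0$.
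\end{thm}

These functionals are the maps $g\mapsto Dg(0)$ where $D=\sum a_\mu\partial^\mu$ is a formal differential operator of locally finite order. This means that each finite set of variables supports only finitely many of the terms of $D$. We obtain the following extension of the separation theorem of \cite{lac-ideals}.

\begin{cor}\label{c:ideals}
The continuum hypothesis fails if and only if the following holds. For every ideal $J$ in $P$ and every $f\notin J$ there are a point $c\in\bC^{\omega_1}$ and a differential operator $D$ of locally finite order such that $Dg(c)=0$ for all $g\in J$, while $Df(c)\ne0$.
\end{cor}

\begin{rem}
Two examples indicate what has to be controlled. First, let $A_0$ be the subalgebra of $\bC[u,x]$ generated by $u,ux,ux^2,\dots$. The functional on $A_0$ which is $1$ on each $ux^n$, and zero on the other monomials, is adically continuous on each finitely generated subalgebra of $A_0$. It has no continuous extension to $\bC[u,x]$. Thus the subalgebras in a transfinite construction must be chosen with care.

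Second, a relation $(1-cs)x=y$, with $c\in\bC$, makes $x$ a power series in $s$ and $y$ although it need not be a polynomial in them. Thus it is intersections of \emph{completed} algebras that matter.
\end{rem}

\section{Generic substitutions in power series}\label{s:tame}

In this section ``almost all $j$'' means all but countably many $j<\omega_1$, and $\prod'_jM_j$ denotes the product modulo equality for almost all $j$. We fix
\begin{itemize}
\item an infinite field $E$ and a set $\bs$ of variables;
\item a regular field extension $K\neq E$ of $E$, with an $E$-algebra embedding $K\to\prod'_jE$, written $\lambda\mapsto(\lambda_j)$;
\item for each $j$, a $p$-tuple $x^{(j)}$ of $E$-linear forms in $\bs$, where $p\ge0$.
\end{itemize}
Let $X=(X_1,\dots,X_p)$ be further variables. The letter $F$ denotes a finite subset of $\bs$.

\subsection{Charts and tame modules}
Although we apply the main result only to modules over $\ol{E[\bs]}$, its inductive proof requires more general coefficient rings.

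For a finitely generated $E$-algebra $S$ put $S^K=K\otimes_ES$. An element $\pi\in S^K$ is \emph{monic} if it is a monic polynomial in $(E'\otimes_ES)[c]$, for some intermediate field $E'$ and some $c\in K$ which is transcendental over $E'$. A \emph{chart} is a triple $(S,\fa,\pi)$ where $\fa$ is an ideal of $S$ and $\pi$ is monic. Its \emph{points} are the maximal ideals $z\supseteq\fa$ of $S$. We put $E_z=S/z$ and $K_z=K\otimes_EE_z$. Then $K_z$ is a field in which $\pi$ is nonzero.

For a Noetherian $S$-algebra $B$ let $B_F$ be the $(\fa,F)$-adic completion of $B[F]$, and let $\ol B=\varinjlim B_F$. If $B$ is flat over $S$ then $\ol B$ is flat over $\ol S$. The ideal $(\fa,\bs)$ lies in the Jacobson radical of $\ol S$, and so the simple $\ol S$-modules are the fields $E_z$. Put
\[
R_F=(S^K[1/\pi])_F[[X]],\qquad \ol R=\varinjlim R_F .
\]
Each $R_F$ is Noetherian, $\ol R$ is flat over $\ol S$, and $\ol R\otimes E_z=K_z[[X]]$. Unmarked tensor products are taken over $\ol S$, or over $S_F$ for $S_F$-modules.

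The embedding of $K$ gives elements $\pi_j\in S$, defined for almost all $j$. For an $\ol S$-module $M$ define
\[
M^K=\ol{S^K}\otimes M,\qquad TM=\rprod_j\ \ol{S[1/\pi_j]}\otimes M .
\]
Both functors are exact, and there is a diagonal map $\eta:M\to TM$.

The substitutions $\lambda\mapsto\lambda_j$ and $X\mapsto x^{(j)}$ define a homomorphism $\ol R\to\prod'_j\ol{S[1/\pi_j]}$. Indeed, an element of $R_F$ is the limit of a Cauchy sequence, and since only countably many conditions are involved this sequence specialises to a Cauchy sequence for almost all $j$. Thus $TM$ is an $\ol R$-module, naturally in $M$, and we have maps
\[
M^K\longrightarrow \ol R\otimes M\longrightarrow TM .
\]

We index direct systems by the pairs $(F,N)$, where $N$ is a finitely generated $S_F$-submodule of $M$. Then $M^K=\varinjlim S^K_F\otimes N$ and $\ol R\otimes M=\varinjlim R_F\otimes N$. A subset of either module is bounded when it lies in a finitely generated module over some $S^K_F$, or over some $R_F$, respectively. Similarly, we call a subset of $TM$ \emph{bounded} if it lies in a finitely generated $R_F$-submodule for some $F$. Since the rings are Noetherian, boundedness is the same whether it is measured in a submodule or in the ambient module.

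\begin{defn}
An $\ol S$-module $M$ is \emph{tame} if every subset of $M^K$ whose image in $TM$ is bounded is itself bounded.
\end{defn}

\begin{thm}\label{t:tame}
Over any chart, every module is tame.
\end{thm}

A \emph{map of charts} is a homomorphism $S\to S'$ such that $\fa S'\subseteq\fa'$ and the image of $\pi$ divides $\pi'$. It gives a base change $M\mapsto\ol{S'}\otimes M$, and compatible natural maps between all of the objects above. These maps preserve boundedness. We omit $\pi$ from the notation for a chart when it is unchanged.

\subsection{Coefficients and poles}

\begin{lem}\label{l:monic}
If $b\in S^K$ is nonzero in $K_z$ then, for some $h\in S\setminus z$, the element $b$ divides a monic element of $S[1/h]^K$.
\end{lem}

\begin{proof}
We have $b\in K_1\otimes_ES$, where $K_1\subseteq K$ is finite over a purely transcendental field $E(c_1,\dots,c_r)$ with $r\ge1$. Taking the norm and clearing denominators, we may suppose that $b\in S[c_1,\dots,c_r]$, and it remains nonzero modulo $z$. After translating the $c_i$ by elements of $E$, its constant term $h$ is not in $z$. Let $e$ be its total degree and let $c=1/c_1$. Then $c^eb/h$ is monic in $c$, with $E'=E(c_2/c_1,\dots,c_r/c_1)$.
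\end{proof}

An element $\Theta$ of $\ol R^{\otimes q}$ has a value $\Theta(z)$ in $K_z[[X]]^{\otimes q}$, the tensor power over $E_z$, at each point $z$. We call $\Theta$ \emph{primitive} if all its values are nonzero. Primitivity is preserved by maps of charts. It is also preserved by taking powers, since $K_z[[X]]^{\otimes q}$ embeds in a power series ring over $K_z^{\otimes q}$, which is a domain by regularity.

For $g\in\ol R$ let $g^{(a)}$ denote $g$ placed in the $a$th tensor factor. We call $g_1,\dots,g_r\in\ol R$ \emph{independent} if their values at each point $z$ are linearly independent over $E_z$. Equivalently, $\det(g_i^{(a)})\in\ol R^{\otimes r}$ is primitive.

\begin{lem}\label{l:content}
(i) For $g\in\ol R\otimes M$ there is a least submodule $C\subseteq M$ with $g\in\ol R\otimes C$, and it is finitely generated. We call it the \emph{content} of $g$.

(ii) If $\Theta(z)\ne0$ then $\Theta$ becomes primitive over $(S[1/h],\fa)$ for some $h\notin z$.

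(iii) For each point $z$ there is $h\notin z$ such that, after base change to $(S[1/h],\fa)$, the content of $g$ has generators $y_1,\dots,y_r$, where $r\geq 0$, and $g=\sum g_i\otimes y_i$ with $g_1,\dots,g_r$ independent.
\end{lem}

\begin{proof}
Let $\pi$ be monic in $c$ over $E'\otimes_ES$. For any $S$-module $L$, expansion in powers of $1/c$ embeds $(E'(c)\otimes_EL)[1/\pi]$ in $(E'\otimes_EL)((1/c))$. Choose bases for $K/E'(c)$ and $E'/E$. Taking coefficients with respect to these bases, the powers of $c$ and the monomials in $X$, we obtain a family of $\ol S$-linear maps $\phi:\ol R\to\ol S$. On taking $L=N/(\fa,F)^lN$, for all $l$, we see that the maps $\phi\otimes 1$ separate the points of $R_F\otimes N$. Hence they separate the points of $\ol R\otimes M$, for every $M$.

(i) Let $C$ be generated by the elements $(\phi\otimes1)g$. These lie in a single Noetherian module $N$, so $C$ is finitely generated. Applying the separation property to quotients of $M$ gives the rest.

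(ii) Some tensor product of the maps $\phi$ sends $\Theta$ to an element of $\ol S$ which is nonzero at $z$. Let $h\in S$ be congruent to this element modulo $(\fa,\bs)$.

(iii) Lift a basis of $C\otimes E_z$ to elements $y_i$ of $C$. By Nakayama's lemma they generate the base change of $C$ for a suitable $h$, and we may write $g=\sum g_i\otimes y_i$. The values $g_i(z)$ are linearly independent, by the minimality of $C$. Now apply (ii) to the determinant.
\end{proof}

\begin{lem}\label{l:poles}
A subset of $M^K$ whose image in $\ol R\otimes M$ is bounded is bounded.
\end{lem}

\begin{proof}
By putting $X=0$ we may assume that $p=0$. For an $S$-module $Q$ consider the direct system
\[
L(Q)_{(F,N)}=\varprojlim_l\,Q\otimes_S N/(\fa,F)^lN .
\]
Let $Q=S^K[1/\pi]/S^K$. Since $\pi$ is monic, it acts injectively on $K\otimes_EL$ for every $S$-module $L$. So we have exact sequences
\[
0\to S_F^K\otimes N\to R_F\otimes N\to L(Q)_{(F,N)},
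\]
and by Lemma \ref{l:stable} it is enough to prove that $L(Q)$ is stable.

The same lemma shows that the class of modules $Q$ with $L(Q)$ stable contains all Noetherian $S$-algebras. It is closed under direct summands, under direct sums of copies of one module, and under extensions with flat quotient. In particular we may replace $K$ by $E'(c)$.

Let $S'$ be the splitting algebra of $\pi$ over $E'\otimes_ES$. This is finite and free, with $1$ as a basis element, and $\pi=(c-t_1)\cdots(c-t_e)$ in $S'[c]$. Put $B_0=E'(c)\otimes_{E'}S'$ and $B_i=B_{i-1}[1/(c-t_i)]$. Then $Q$ is a direct summand of $B_e/B_0$.

Each $B_{i-1}$ is a localisation $\Sigma^{-1}S'[c]$. Since $c-t_i$ acts locally nilpotently on $\bigoplus_{n\ge1}S'(c-t_i)^{-n}$, inverting $b(c)\in\Sigma$ on this module is the same as inverting $b(t_i)$. Thus, as $S$-modules,
\[
B_i/B_{i-1}\cong\bigoplus_{n\ge1}\Sigma(t_i)^{-1}S'.
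\]
The summand is a flat Noetherian $S$-algebra, and the lemma follows.
\end{proof}

\subsection{D\'evissage and gluing}

\begin{lem}\label{l:devissage}
The map $M^K\to TM$ is injective. The class of tame modules is closed under submodules, extensions and directed unions.
\end{lem}

\begin{proof}
Let $U\in M^K$ be nonzero, with zero image. Lemma \ref{l:content}(i), for $p=0$ and $\pi=1$, provides a content $C\neq 0$ for $U$. It has a simple quotient $E_z$, and the image of $U$ in $E_z^K=K_z$ is nonzero. By exactness this image vanishes in $TE_z$. But $\pi$ is invertible in $K_z$, so $\pi_j\notin z$ for almost all $j$. Thus $K_z\to TE_z$ is a homomorphism from a field to a nonzero ring, and we have a contradiction.

The assertion for submodules is clear. Let $\mathcal U\subseteq M^K$ have image in a finitely generated $R_F$-module $V\subseteq TM$. If $M'$ and $M/M'$ are tame then $\mathcal U\subseteq W+M'^K$ for some bounded $W\subseteq M^K$. Subtracting suitable elements of $W$ from the elements of $\mathcal U$ gives a subset of $M'^K$ with bounded image. This subset is bounded, and hence so is $\mathcal U$.

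Finally let $M$ be a directed union of tame submodules $M_i$. The $R_F$-module $V\cap\bigcup TM_i$ is finitely generated, so it lies in one $TM_i$, and it contains the image of $\mathcal U$. Injectivity for $M/M_i$ shows that $\mathcal U\subseteq M_i^K$.
\end{proof}

\begin{lem}\label{l:glue}
Suppose that for each proper radical ideal $\fb\supseteq\fa$ there are $h\notin\fb$ and a monic multiple $\pi'$ of $\pi$ such that $M$ becomes tame over $(S[1/h],\fb,\pi')$. Then $M$ is tame.
\end{lem}

\begin{proof}
We may assume that $\fa$ is radical, and we argue by Noetherian induction on $\fa$. The case $\fa=S$ is trivial. Otherwise take $h$ for $\fb=\fa$. By induction $M$ also becomes tame over $(S,\fa+hS)$.

Let $N_l=K\otimes_EN/(\fa,F)^lN$, and let $\widehat N_l$ be its $h$-adic completion. Completion does not change the kernel or the cokernel of $N_l\to N_l[1/h]$, and so
\[
0\to N_l\to N_l[1/h]\oplus\widehat N_l\to\widehat N_l[1/h]
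\]
is exact. Take the inverse limit over $l$. The first term becomes $S_F^K\otimes N$, and the two middle terms become the corresponding modules for the two new charts. The last term becomes a finitely generated module over a Noetherian ring which depends functorially on $F$. Now apply Lemma \ref{l:stable}.
\end{proof}

\begin{lem}\label{l:projective}
Let $M$ be an $\ol S$-module with commuting endomorphisms $t_1,\dots,t_r$, where $t_1=1$. Let $S_i=S[Y_1/Y_i,\dots,Y_r/Y_i]$, and let $Y_l/Y_i$ act on $M[1/t_i]$ as $t_l/t_i$. Suppose that, for each $i$, the module
\[
M_i=\ol{S_i}\otimes_{\ol S[Y_1/Y_i,\dots,Y_r/Y_i]}M[1/t_i]
\]
is tame over $(S_i,\fa S_i)$. Then $M$ is tame.
\end{lem}

\begin{proof}
Given $(F,N)$, consider the graded $S_F[Y_1,\dots,Y_r]$-module whose component of degree $e$ is $\sum_{|\mu|=e}t^\mu N$. After extension of scalars it defines a coherent sheaf $\mathcal G$ on $\mathbb P^{r-1}$ over the complete Noetherian ring $S_F^K$. The direct limit of the sections of $\mathcal G$ over the $i$th standard open set $O_i$ is $M^K[1/t_i]$. Since $t_1=1$, it follows that $\varinjlim H^0(\mathcal G)=M^K$.

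By the finiteness theorem and the theorem on formal functions \cite[3.2.1, 4.1.5]{ega}, the module $H^0(\mathcal G)$ is finitely generated and equals $\varprojlim_l H^0(\mathcal G/(\fa,F)^l\mathcal G)$. Thus, with hats for $(\fa,F)$-adic completion, the sequence
\[
0\to H^0(\mathcal G)\to\bigoplus_i\widehat{\mathcal G(O_i)}\to\bigoplus_{i,l}\widehat{\mathcal G(O_i\cap O_l)}
\]
is exact. The middle term has direct limit $\bigoplus M_i^K$, and the last system is stable. A subset of $M^K$ with bounded image in $TM$ has bounded image in each $M_i^K$, by hypothesis, and so Lemma \ref{l:stable} completes the proof.
\end{proof}

\subsection{Modules satisfying a relation}
The functor $T$ can be iterated. The ring $\ol R^{\otimes q}$ acts on $T^qM$, with the first tensor factor acting through the outermost $T$. Write $\eta^q:M\to T^qM$ for the iterated diagonal map. By naturality,
\begin{equation}\label{e:iterate}
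(g\otimes\Theta)\,\eta^q(m)=g\,\eta\big(\Theta\,\eta^{q-1}(m)\big),\qquad g\in\ol R,\quad \Theta\in\ol R^{\otimes(q-1)} .
\end{equation}
We say that $\Theta\in\ol R^{\otimes q}$ \emph{kills} $M$ if $\Theta\,\eta^q(M)=0$. It suffices to check this on generators, and so the property is preserved by base change.

\begin{lem}\label{l:relation}
Assume that $p=0$, or that Theorem \ref{t:tame} holds for $p-1$. Then every module which is killed by a primitive element $\Theta\in\ol R^{\otimes q}$, with $q\ge1$, is tame.
\end{lem}

\begin{proof}
We use induction on $q$, for all charts at once. By Lemma \ref{l:glue} we may assume that $\fa$ is a proper radical ideal, and we are free to choose a point $z$, to invert elements of $S\setminus z$, and to replace $\pi$ by a monic multiple.

Let $q=1$. Choose $z$ so that the order $e$ of the power series $\Theta(z)$ is as small as possible. Since $S/\fa$ embeds in the product of its residue fields $E_{z'}$, the reduction of $\Theta$ in $(S^K/\fa S^K)[1/\pi][[X]]$ has no terms of degree less than $e$.

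After an $E$-linear change of the variables $X$, and of the tuples $x^{(j)}$, the coefficient of $X_p^e$ is nonzero at $z$. (If $e=0$ we mean the constant term.) By Lemma \ref{l:monic} we may assume that this coefficient is a unit.

The $\ol R$-submodule $M^+$ of $TM$ generated by $\eta(M)$ is annihilated by $\Theta$, and it contains the image of $M^K$. If $e=0$ then $\Theta$ is a unit, so $M^K=0$ by Lemma \ref{l:devissage}. Otherwise $p\geq1$, and modulo $(\fa,F,X_1,\dots,X_{p-1})$ the series $\Theta$ is a unit multiple of $X_p^e$, for all large $F$. By Weierstrass division, $R_F/(\Theta)$ is a finite module over $(S^K[1/\pi])_F[[X_1,\dots,X_{p-1}]]$. Thus a bounded subset of $M^+$ is bounded with respect to $p-1$ variables, and our assumption applies.

Now let $q>1$. Apply Lemma \ref{l:content}(iii) to $\Theta\in\ol R\otimes\ol R^{\otimes(q-1)}$. We may then assume that
\[
\Theta=\sum_{l=1}^rg_l\otimes\Theta_l,
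\]
with $g_1,\dots,g_r$ independent. Some $\Theta_l$ is nonzero at $z$, and by Lemma \ref{l:content}(ii) we may assume that $\Theta_1$ is primitive. Consider the map
\[
M\longrightarrow (T^{q-1}M)[1/\Theta_1].
\]
Its kernel is an increasing union of submodules which are killed by powers of $\Theta_1$. So the kernel is tame, by induction and Lemma \ref{l:devissage}.

Let $t_l=\Theta_l/\Theta_1$, and let $M'$ be the $\ol S[t_1,\dots,t_r]$-module generated by the image of $M$. It remains to show that $M'$ is tame. By \eqref{e:iterate} and the exactness of $T$,
\[
\sum_lg_l\,\eta(t_lm)=0\quad\text{in }TM'
\]
for $m$ in the image of $M$. By naturality this holds for all $m\in M'$. Hence the module $M'_i$ of Lemma \ref{l:projective} is killed by $\sum_l(Y_l/Y_i)g_l$. This element is primitive because the $g_l$ are independent. By the case $q=1$ each $M_i'$ is tame, and therefore so is $M'$.
\end{proof}

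\begin{proof}[Proof of Theorem \ref{t:tame}]
We use induction on $p$, so that Lemma \ref{l:relation} is available. By Lemma \ref{l:devissage}, $M$ has a maximal tame submodule, and on factoring it out we may assume that $M$ has no nonzero tame submodule. In view of Lemma \ref{l:poles} it is now enough to show that $\ol R\otimes M\to TM$ is injective.

Let $g$ be in the kernel and let $C$ be its content. By exactness $g$ vanishes in $TC$. Given a proper radical ideal $\fb\supseteq\fa$, choose a point $z\supseteq\fb$ and take $h$ as in Lemma \ref{l:content}(iii). Over $(S[1/h],\fb)$ the base change of $C$ has generators $y_1,\dots,y_r$ with
\[
\sum_ig_i\,\eta(y_i)=0,
\]
where the $g_i$ are independent. If $r\ge1$, naturality gives $\sum_ig_i^{(a)}\eta^r(y_i)=0$ for $1\le a\le r$. By Cramer's rule, the primitive element $\det(g_i^{(a)})$ kills this base change, which is therefore tame. If $r=0$ the base change is zero. Thus $C$ is tame, by Lemma \ref{l:glue}. It follows that $C=0$ and $g=0$.
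\end{proof}

\section{Intersections with a countable subalgebra}\label{s:reflect}

Fix an ideal $J$ in $P=\bC[x_\alpha:\alpha<\omega_1]$, and identify each variable with its index. For a finite set $F\subseteq\omega_1$ let $V_F$ be the image of $\bC[[F]]$ in $\ol P/J\ol P$. This is a linearly compact space, and for $F\subseteq F'$ the inclusion $V_F\subseteq V_{F'}$ is a closed topological embedding (compare Chevalley's lemma \cite{che}). For $\delta<\omega_1$ put
\[
W_\delta=\bigcup_{F\subseteq\delta}V_F .
\]

Let $\N$ be a countable elementary submodel of $H(\theta)$, for a large regular cardinal $\theta$, which contains $\bC$, $P$ and $J$. Put $\delta=\N\cap\omega_1$.

\begin{prop}\label{p:reflect}
For each finite $F\subseteq\omega_1$ there is a finite $F'\subseteq\delta$ such that $V_F\cap W_\delta\subseteq V_{F'}$.
\end{prop}

The field $k=\N\cap\bC$ is countable and algebraically closed. Call the variables $x_\alpha$ with $\alpha<\delta$ \emph{old}, and put $J_0=J\cap k[x_\alpha:\alpha<\delta]$. We use only the following consequence of elementarity.

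\medskip
\noindent$(*)$ \emph{Let $f_1,\dots,f_m\in J$ have coefficient tuple $c$, and let $k_1\subseteq k$ be a finitely generated subfield. Then there are a $k_1$-embedding $k_1(c)\to k$, and a substitution of old variables for the remaining variables, which together send every $f_i$ into $J_0$.}
\medskip

Indeed, the ideal of relations of $c$ over $k_1$ is finitely generated, and so it belongs to $\N$. The existence of a tuple with exactly these relations, and of variables for which the resulting polynomials lie in $J$, is thus a true statement with parameters in $\N$. So it has witnesses in $\N$.

We now form $\aleph_1$ independent copies of $(P,J)$ over the old part, in the manner of a Morley sequence. Let $E$ be the field of fractions of the tensor product over $k$ of $\omega_1$ copies of $\bC$, with embeddings $\sigma_j:\bC\to E$. Let $\bs$ consist of the old variables together with variables $x_{\alpha,j}$, for $\alpha\ge\delta$ and $j<\omega_1$. Extend $\sigma_j$ to a map $\ol P\to\ol{E[\bs]}$ which fixes the old variables and sends each other $x_\alpha$ to $x_{\alpha,j}$.

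For $I\subseteq\omega_1$ let $E_I$ be the field generated over $k$ by the $\sigma_j\bC$ with $j\in I$. Let $\bs_I$ consist of the old variables and the $x_{\alpha,j}$ with $j\in I$. Let $\J_I$ be the ideal of $\ol{E_I[\bs_I]}$ generated by $J_0$ and the $\sigma_jJ$ with $j\in I$, and write $\J=\J_{\omega_1}$. Permutations of the indices $j$ act on $\ol{E[\bs]}$. They preserve $\J$, and they fix $\ol{k[\bs_\emptyset]}$ pointwise.

\begin{lem}\label{l:specialise}
Let $F\subseteq\bs_I$ and $H\subseteq\bs_{\omega_1\setminus I}$ be finite. Then there is a finite set $H'$ of old variables such that
\[
E_I[[F]]\cap\big(E[[H]]+\J\big)\subseteq E_I[[H']]+\J_I .
\]
If $H$ consists of old variables then we may take $H'=H$.
\end{lem}

\begin{proof}
The ideal $\J\cap E[[F\cup H]]$ is finitely generated. So it lies in $\Sigma\,E[[L]]$, where $L\supseteq F\cup H$ is a finite set of variables and
\[
\Sigma=\{\sigma_jf_i:\ j\in\Gamma,\ 1\le i\le m\}\subseteq E[L],
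\]
for some finite $\Gamma\subseteq\omega_1$ and $f_1,\dots,f_m\in J$. Let $c$ be the coefficient tuple of the $f_i$. Choose a finitely generated field $k_0\subseteq k$ over which the ideal of relations of $c$ over $k$ is defined. Then $\ell=k_0(c)$ is linearly disjoint from $k$ over $k_0$.

Let $\ell_1$ and $\ell_2$ be generated over $k_0$ by the fields $\sigma_j\ell$, with $j\in\Gamma\cap I$ and $j\in\Gamma$ respectively. These are the fraction fields of the corresponding tensor powers of $\ell$ over $k_0$. Also $E_I$ and $\ell_2$ are linearly disjoint over $\ell_1$.

Apply $(*)$ once for each $j\in\Gamma\setminus I$, each time taking $k_1$ to be generated by $k_0$ and the previous images of $\ell$. These images are then linearly disjoint over $k_0$. Since $\ell_1$ is linearly disjoint from $k$ over $k_0$, we obtain an embedding $\ell_2\to E_I$ which fixes $\ell_1$. We also obtain a substitution $\rho$ on $L$ which fixes the variables in $\bs_I$ and sends the others to old variables. (On those not occurring in $\Sigma$ the choice is arbitrary.) Together they give a homomorphism
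\[
\tau:\ell_2[[L]]\to E_I[[\rho L]]
\]
which fixes $\ell_1[[F]]$ and maps $\Sigma$ into $\J_I$. Put $H'=\rho H$.

Now let $d$ belong to the left hand side of the desired inclusion. By the exactness of extension of scalars, $d\in E\widehat\otimes D$, where
\[
D=\ell_2[[F]]\cap\big(\ell_2[[H]]+\Sigma\,\ell_2[[L]]\big).
\]
Write $d=\sum\lambda_\nu d_\nu$, where $(\lambda_\nu)$ is a basis for $E_I/\ell_1$ and $d_\nu\in\ell_1[[F]]$. The $\lambda_\nu$ are linearly independent over $\ell_2$, so every $d_\nu$ lies in $D$. Hence
\[
d_\nu=\tau d_\nu\in E_I[[H']]+\tau(\Sigma)\,E_I[[\rho L]] .
\]
This is a closed subspace, and so it contains $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reflect}]
Let $K$ be the field of fractions of $E\otimes_k\bC$, and identify $\bC$ with $1\otimes\bC$. This is a proper regular extension of $E$. The formula $e\otimes\lambda\mapsto(e\,\sigma_j\lambda)_j$ embeds $K$ in $\prod'_jE$, because by linear disjointness a nonzero element of $E\otimes_k\bC$ has only finitely many zero coordinates. We apply Theorem \ref{t:tame} to the chart $(E,0,1)$, the module $M=\ol{E[\bs]}/\J$, and the tuples $x^{(j)}=(\sigma_jx_\alpha)_{\alpha\in F}$.

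Let $\mathcal U$ be the set of power series over $\bC$, each in finitely many old variables, whose classes lie in $V_F$. If $U\in\mathcal U$ is congruent modulo $J\ol P$ to $f\in\bC[[F]]$, then $\sigma_jU\equiv\sigma_jf$ modulo $\J$ for every $j$. Thus, regarding $U$ as an element of $M^K$, its image in $TM$ lies in $K[[X]]\,\eta(1)$. By the theorem there is a finite set $H\subseteq\bs$ with
\[
\mathcal U\subseteq K[[H]]+\J\,\ol{K[\bs]} .
\]
Write $U=\sum\lambda_\nu u_\nu$, where $(\lambda_\nu)$ is a basis for $\bC/k$ and the $u_\nu$ have coefficients in $k$. The $\lambda_\nu$ are linearly independent over $E$. Applying $E$-linear functionals $K\to E$ to the coefficients, we deduce that each $u_\nu$ lies in
\[
Z=\ol{k[\bs_\emptyset]}\cap\big(E[[H]]+\J\big).
\]

Choose $I\subseteq\omega_1$ uncountable, with uncountable complement, such that $H\subseteq\bs_I$. Choose a permutation $\gamma$ with $\gamma H\subseteq\bs_{\omega_1\setminus I}$. Let $F'$ be the set of old variables given by Lemma \ref{l:specialise} for the pair $H$, $\gamma H$.

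Let $u\in Z$, with $u\equiv d\in E[[H]]$ modulo $\J$. The coefficients of $d$ involve only countably many indices $j$. After applying a permutation which fixes the variables in $H$, we may assume that $d\in E_I[[H]]$. Since $d\equiv u=\gamma u\equiv\gamma d$, the choice of $F'$ gives $u\in E[[F']]+\J$. A second application of the lemma, with $I=\emptyset$, gives $u\in k[[F']]+\J_\emptyset$.

Thus the class of every $u_\nu$ lies in $V_{F'}$. If $F''\supseteq F'$ is finite and contains the variables of $U$, then $\sum\lambda_\nu u_\nu$ converges in $\bC[[F'']]$ and $V_{F'}$ is closed in $V_{F''}$. So the class of $U$ lies in $V_{F'}$.
\end{proof}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:krull}]
The class of $f$ in $\ol P/J\ol P$ is nonzero. Otherwise $f\in(J\cap\bC[F])\,\bC[[F]]$ for some finite $F$, and Krull's intersection theorem gives $g\in\bC[F]$ with $g(0)\neq0$ and $gf\in J$. So it is enough to find a functional $\Lambda$ on $\ol P/J\ol P$ which is nonzero at $f$ and continuous on every $V_F$.

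Take a continuous increasing chain $(\N_\xi)_{\xi<\omega_1}$ of countable elementary submodels as in Section \ref{s:reflect}, with $f\in\N_0$, such that the ordinals $\delta_\xi=\N_\xi\cap\omega_1$ increase strictly. We define $\Lambda$ on $W_{\delta_\xi}$ by recursion.

The space $W_{\delta_0}$ is the union of an increasing sequence of spaces $V_F$, the first of which contains $f$. We choose a continuous functional on the first which is nonzero at $f$, and extend it continuously along the sequence. At limit ordinals we take unions.

Suppose that $\Lambda$ is defined on $W=W_{\delta_\xi}$. Let $\emptyset=F_0\subseteq F_1\subseteq\cdots$ be finite sets with union $\delta_{\xi+1}$. Assume that $\Lambda$ has been extended to $W+V_{F_n}$ so as to be continuous on $V_{F_n}$. By Proposition \ref{p:reflect} there is a finite $F'\subseteq\delta_\xi$ with
\[
(W+V_{F_n})\cap V_{F_{n+1}}=(V_{F'}\cap V_{F_{n+1}})+V_{F_n}.
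\]
This is a sum of two closed subspaces of $V_{F_{n+1}}$, on each of which $\Lambda$ is continuous. By Section \ref{ss:series}, the restriction of $\Lambda$ to the sum has a continuous extension to $V_{F_{n+1}}$. This defines $\Lambda$ on $W+V_{F_{n+1}}$, and the union over $n$ gives $\Lambda$ on $W_{\delta_{\xi+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:kappa}]
The equivalence of (ii) and (iii) is the theorem of \cite{lac-gsze}. That (i) implies (iii) is the bound $\kappa\le2^{\aleph_0}$ of \cite{lac-local}.

Assume (iii). Let $V$ be a variety, let $\fI=V^\perp$, and let $f\in\bC G\setminus\fI$. Choose a maximal ideal $\fm$ containing $\{g:gf\in\fI\}$, and let $A$ be the image of $\bC G$ in the local ring $(\bC G/\fI)_\fm$. The image of $f$ is nonzero, and elements outside $\fm$ are not zero divisors in $A$.

An element of finite multiplicative order in a local $\bC$-algebra is a scalar. So $A$ is spanned by representatives of the cosets of the torsion subgroup, and
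\[
\dim A\le\max(\aleph_0,r_0(G)).
\]
The field $\bC G/\fm$ is a quotient of $A$ and thus has dimension less than $2^{\aleph_0}$. It equals $\bC$, since for a transcendental element $t$ the elements $1/(t-\lambda)$, with $\lambda\in\bC$, would be linearly independent. Let $m:G\to\bC\setminus\{0\}$ be the corresponding exponential.

Since $\dim A\le\aleph_1$ there is a surjection $P\to A$ which sends each variable into $\fm A$. Theorem \ref{t:krull}, applied to its kernel, gives a functional $\Lambda$ on $A$ with $\Lambda(f)\ne0$ which has locally finite order on $P$. Define $\varphi(g)=\Lambda(g)$ for $g\in G$. Then $\varphi$ annihilates $\fI$, so $\varphi\in V$, and $\varphi$ does not annihilate $f$.

Let $G_0$ be a finitely generated subgroup. There is a finite set $F$ of variables such that, for all $h\in G_0$, the element $h/m(h)-1$ of $A$ is the image of a polynomial in $\bC[F]$ without constant term. Therefore, for sufficiently large $n$ and all $h,h_1,\dots,h_n\in G_0$,
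\[
\Delta_{h_1}\cdots\Delta_{h_n}(\varphi/m)(h)=\Lambda\Big(\frac{h}{m(h)}\prod_{i=1}^n\Big(\frac{h_i}{m(h_i)}-1\Big)\Big)=0 .
\]
Thus $\varphi/m$ is a local polynomial. Since $f$ was arbitrary, (i) holds.

If $2^{\aleph_0}>\aleph_1$ then the free Abelian group of rank $\aleph_1$ satisfies (iii), and so $\kappa\ge\aleph_2$. Together with $\aleph_1\le\kappa\le2^{\aleph_0}$, this gives the corollary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ideals}]
Suppose that $2^{\aleph_0}>\aleph_1$. A maximal ideal containing $\{g:gf\in J\}$ has a residue field of dimension at most $\aleph_1$. As above, it is the ideal of a point $c$. Translate $c$ to the origin and apply Theorem \ref{t:krull}.

If $2^{\aleph_0}=\aleph_1$ then there is a surjection $P\to\bC(t)$, whose kernel $J$ is a proper ideal without zeros. For any point $c$, some element of $J$ is invertible as a power series about $c$. A functional of locally finite order at $c$ which annihilates $J$ therefore annihilates $1$.
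\end{proof}

\begin{rem}
The recursion along elementary submodels follows a familiar pattern from the theory of almost free modules \cite{ekl-mek}. To continue it to rank $\aleph_2$ one would want an analogue of Proposition \ref{p:reflect} for intersections with a sum of two subalgebras, each defined over its own subfield. We have not proved such a statement. Whether $\kappa=2^{\aleph_0}$ when $2^{\aleph_0}>\aleph_2$ remains open.
\end{rem}

\end{document}
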